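\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[algo2e,linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\wtot}{w_{\mathrm{tot}}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\UMVD}{\textsc{Ultrametric Violation Distance}\xspace}
\newcommand{\CClust}{\textsc{Correlation Clustering}\xspace}

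\title{Ultrametric Violation Distance by Grafting:\\ Metric Weights and an Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \UMVD, a distance is given for every pair of $n$ points, and the task is to reach an ultrametric by changing as few distances as possible. Charikar and Gao [SODA, 2024] obtained ratio $5$ for this problem, ratio $16$ when only the pairs of a complete multipartite graph are specified, and ratio $O(\log n)$ when the pairs have weights that obey the triangle inequality.

We give one deterministic local search algorithm with ratio $2+\eps$ in all three settings. This is the first constant ratio for metric weights. It holds for all weights that satisfy Ptolemy's inequality up to a constant factor.

For unit weights, the same algorithm is an approximation scheme against trees of bounded degree. For fixed $k$ and $\eps$, its output costs at most $1+\eps$ times as much as the best ultrametric whose tree has at most $k$ children per node. The depth of the tree and the number of distinct distances are unrestricted. Thus the problem, although APX-hard, has a PTAS on all instances that have a binary optimal tree.
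\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

An ultrametric is a metric in which every triangle attains its largest side at least twice. Equivalently, it is a rooted tree with heights on its nodes, where the distance between two leaves is the height of their lowest common ancestor. Ultrametrics are the standard model of a hierarchical classification, and fitting them to measured distances has been a basic task of numerical taxonomy since the 1960s~\cite{CE67}.

When some measurements are simply wrong, it is natural to count the entries on which the model and the data differ. Cohen-Addad, Fan, Lee and de Mesmay~\cite{CFLM22} named the resulting problem \UMVD and gave a large constant-factor approximation. With two distinct input values the problem is \CClust~\cite{BBC04}, so it is APX-hard~\cite{CGW05}. Charikar and Gao~\cite{CG24} reduced the ratio to $5$ by rounding the standard linear program with random pivots. An, Kao, Lee and Lee~\cite{AKLL25} reached the same ratio deterministically.

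Measurements also differ in reliability, and some are missing. Both effects are modelled by a weight on each pair. Arbitrary weights encode multicut, and then no constant ratio is possible under the Unique Games Conjecture~\cite{DEFI06,CKK06}. Charikar and Gao therefore studied weights that obey the triangle inequality. They obtained a constant ratio when the number of distinct input values is bounded, but only $O(\log n)$ in general, because their analysis may charge one pair at many levels of the tree. For the special weights given by a complete multipartite graph, a modified rounding gave ratio $16$.

The underlying question is how much difficulty comes from the hierarchy, as opposed to the flat clustering problem inside one node of the tree:
\begin{center}
\emph{Must an approximation algorithm pay for the depth of the tree?}
\end{center}
We give two negative answers. With metric weights, any depth can be handled within a factor $2+\eps$. With unit weights, all loss beyond $1+\eps$ can be confined to nodes that have many children.

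\subsection{Our Results}

Let $x$ be the input and $w$ the weights. The \emph{cost} of an ultrametric $z$ is the weight of the pairs on which $z$ differs from $x$. We call the weights \emph{$\kappa$-Ptolemaic}, where $\kappa\ge1$, if
\begin{equation}
\label{eq:ptolemy}
w(u,v)\,w(a,b)\le \kappa\big(w(u,a)\,w(v,b)+w(u,b)\,w(v,a)\big)\qquad\text{for all points } u,v,a,b.
\end{equation}
Weights that obey the triangle inequality are $4$-Ptolemaic. So are unit weights and the $0/1$ weights of a complete multipartite graph, since they are special cases. Squared metrics, and weights within a constant factor of a metric, are $O(1)$-Ptolemaic. The condition also survives multiplying $w(u,v)$ by $\lambda_u\lambda_v$ for arbitrary nonnegative point weights $\lambda$.

\begin{theorem}[see Theorem~\ref{thm:weighted}]
\label{res:weighted}
For all fixed $\kappa\ge1$ and $\eps>0$, \UMVD with $\kappa$-Ptolemaic weights has a deterministic polynomial-time $(2+\eps)$-approximation.
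\end{theorem}

The table compares this with the best earlier bounds known to us.
\begin{center}
\begin{tabular}{lcc}
\hline
Weights & Earlier ratio & This paper\\
\hline
unit & $5$ \cite{CG24,AKLL25} & $2+\eps$\\
complete multipartite graph & $16$ \cite{CG24} & $2+\eps$\\
triangle inequality & $O(\log n)$ \cite{CG24} & $2+\eps$\\
$O(1)$-Ptolemaic & $O(\log n\log\log n)$ \cite{CFLM22} & $2+\eps$\\
\hline
\end{tabular}
\end{center}
The last three entries of the right column are beyond the reach of the standard linear program, whose integrality gap is $3$ already for two-valued bipartite instances~\cite{CMSY15}.

Our second result identifies the pairs responsible for the factor $2$. Let $\up_k(z)$ be the number of pairs $\{u,v\}$ such that $z(u,v)>x(u,v)$ and the lowest common ancestor of $u$ and $v$ in the tree of $z$ has more than $k$ children.

\begin{theorem}[see Theorem~\ref{thm:scheme}]
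\label{res:scheme}
Fix $k\ge2$ and $\eps>0$. For unit weights, a deterministic polynomial-time algorithm finds an ultrametric $y$ such that, for every ultrametric $z$,
\[
\cost(y)\le(1+\eps)\,\cost(z)+\up_k(z).
\]
\end{theorem}

\begin{corollary}
\label{res:ptas}
For every fixed $k$, \UMVD has a PTAS on the instances that have an optimal tree with at most $k$ children per node.
\end{corollary}

By APX-hardness, the term $\up_k(z)$ cannot be dropped unless $\mathrm{P}=\mathrm{NP}$. The term also vanishes when $z$ is a flat clustering with at most $k$ clusters. Approximation schemes were known for that case~\cite{GG06}, and for hierarchical clustering with a bounded number of levels and clusters~\cite{KS09}. We know of no earlier scheme for this objective that covers trees with unboundedly many internal nodes.

We note three limits of these results. We do not prove that the constant $2$ is optimal. The tree returned in Theorem~\ref{res:scheme} may itself have nodes with more than $k$ children. Finally, the exponents in the running times depend on the fixed parameters and are far too large for practice.

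\subsection{Techniques}

\paragraph{Local search by grafting.}
A \emph{graft} removes a set $C$ of points from the current tree, builds a new tree on $C$, and attaches it at one position of the old tree. It is the hierarchical version of the cluster insertion move of Cohen-Addad, Lolck, Pilipczuk, Thorup, Yan and Zhang~\cite{CLP24}. They showed that local optima for that move are $2$-approximate for \CClust, and our factor $2$ arises in the same way.

The new difficulty is that finding the best graft is as hard as the whole problem, since $C$ may contain every point. We can only find a graft that is optimal up to a small fraction of the total weight inside $C$. This takes no preprocessing of the instance. A few guessed points yield a candidate set containing the relevant part of $C$, and a few guessed landmarks turn the choice of a tree on $C$ into a dense labeling problem with a bounded alphabet.

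\paragraph{Paying for the error once.}
Let $y$ be the current tree and $z$ an optimal one. We align them from the root down, matching two clusters when they nearly coincide, and we stop at the first clusters of $z$ that have no match. These clusters partition the points, and we test one graft for each. A cluster is unmatched only if $y$ and $z$ disagree on pairs whose weight is comparable to the weight inside it, so these disagreements pay for the error of its graft. Each point takes part in one graft, whatever the depth of the tree.

The grafts can interfere when two points both lie in the symmetric difference of a matched pair of clusters. Ptolemy's inequality bounds the weight between two such points by the product of their weights to the intersection of the clusters, suitably normalized. This makes the total interference negligible.

\paragraph{From $2$ to $1+\eps$.}
A pair is counted twice when the grafts of both its endpoints change it. At a node with few children we avoid this by grafting all its small children together. To decide which children are small, we glue $y$ and $z$ into one tree and give each point a scale, according to how far apart its two positions are. Randomly shifted thresholds then make the interaction between different scales negligible. The use of single-point moves in sparse regions and an additive scheme in dense regions follows the PTAS of Kenyon-Mathieu and Schudy for feedback arc set in tournaments~\cite{KMS07}.

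\subsection{Further Related Work}

\paragraph{Fitting trees.}
The $\ell_\infty$-closest ultrametric can be computed exactly~\cite{FKW95}. Approximations for $\ell_p$ objectives appear in~\cite{AC11}, and constant ratios for $\ell_1$ in~\cite{CDK21,AKLL25}. \UMVD has also been studied in data streams~\cite{CDKP25} and in parameterized complexity~\cite{FGM26}. Kipouridis~\cite{Kip23} showed that a $\rho$-approximation for it gives a $6\rho$-approximation for fitting general tree metrics with minimum disagreements. Theorem~\ref{res:weighted} therefore lowers that ratio from $30$ to $12+\eps$.

\paragraph{Correlation clustering.}
With unit weights, ratios well below $2$ are known for the flat problem~\cite{CLP24,CCL24}. With metric weights, Fan, Lee and Lee~\cite{FLL25} improved the flat ratio of~\cite{CG24} to $10/3$.

\paragraph{Dense problems.}
Our labeling subroutine is a routine form of exhaustive sampling~\cite{AKK99,GGR98}. That metric weights behave like dense instances was observed by Fernandez de la Vega and Kenyon~\cite{FK01}. For metrics, an inequality like our Lemma~\ref{lem:density} was used in~\cite{FKK04}.

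\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:algo} describes the algorithm. Section~\ref{sec:framework} reduces the analysis to the construction of a suitable family of grafts. Sections~\ref{sec:weighted} and~\ref{sec:scheme} construct such families and prove the two theorems. The proofs rely on no outside result.

\section{Preliminaries}
\label{sec:prelim}

We write $[L]=\{1,\dots,L\}$, and $A\triangle B$ for symmetric difference. A \emph{pair} is an unordered pair of distinct points.

\subsection{The Ultrametric Violation Distance Problem}

The input consists of a set $V$ of $n$ points, and a distance $x(u,v)>0$ and an integer weight $w(u,v)\ge0$ for every pair. We put $w(u,u)=0$. An unspecified pair gets weight $0$ and an arbitrary distance. The goal is an ultrametric $y$ that minimizes
\[
\cost(y)=\sum_{\{u,v\}}w(u,v)\,\ind{y(u,v)\ne x(u,v)}.
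\]
For sets of points, $w(A,B)=\sum_{u\in A}\sum_{v\in B}w(u,v)$, so $w(A,A)$ counts each pair in $A$ twice. For a set $\cB$ of pairs, $w(\cB)$ is their total weight. We write $\wtot=w(V,V)$.

Only the order of the distances matters. List the distinct input values, and insert $n$ extra values in each gap, including below the smallest and above the largest. Number the resulting $L=O(n^3)$ values increasingly and call them \emph{levels}. An ultrametric takes fewer than $n$ nonzero values. It can therefore be moved onto the levels without changing its tree or any comparison between it and $x$. From now on, $x$ and all ultrametrics take values in $[L]$ on pairs, and $y(u,u)=0$.

For $0\le t\le L$, the \emph{clusters} of $y$ at level $t$ are the classes of the equivalence relation $y(u,v)\le t$. Equal sets at different levels count as different clusters. The \emph{children} of a cluster at level $t$ are the clusters at level $t-1$ inside it. The clusters form a tree whose root is $V$ and whose leaves are the single points. The lowest common ancestor of $u$ and $v$ is their cluster at level $y(u,v)$.

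\subsection{Ptolemaic Weights}

\begin{lemma}
\label{lem:metric}
If $\rho\ge1$ and $w(u,v)\le\rho\,(w(u,a)+w(a,v))$ for all $u,v,a$, then $w$ is $4\rho^2$-Ptolemaic.
\end{lemma}
\begin{proof}
By symmetry, assume that $w(u,a)$ is the smallest of the four weights on the right of~\eqref{eq:ptolemy}. Then $w(u,v)\le2\rho\,w(v,a)$ and $w(a,b)\le2\rho\,w(u,b)$. Multiply these.
\end{proof}

Throughout the paper $w$ is $\kappa$-Ptolemaic and $K=2\kappa$. Summing~\eqref{eq:ptolemy} over $u\in A$, $v\in B$ and $a,b\in I$ gives the form we use most.

\begin{lemma}
\label{lem:density}
For all $A,B,I\subseteq V$, we have $w(A,B)\,w(I,I)\le K\,w(A,I)\,w(B,I)$.
\end{lemma}

\section{Graft-based Algorithm}
\label{sec:algo}

\begin{definition}
A \emph{graft} on an ultrametric $y$ is a tuple $\Gamma=(a,h,C,g)$, where $a\in V$, $h\in[L]$, $C\subseteq V$, and $g$ is an ultrametric on $C$ with values at most $h$. Put $\rho(v)=\max\{h,y(a,v)\}$. The result of the graft is
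\[
y^\Gamma(u,v)=\begin{cases}
g(u,v)&\text{if }u,v\in C,\\
\rho(v)&\text{if }u\in C,\ v\notin C,\\
y(u,v)&\text{if }u,v\notin C.
\end{cases}
\]
The \emph{host} of $\Gamma$ is the cluster $Z=\{v:y(a,v)\le h\}$. We write $\Delta(\Gamma)=\cost(y^\Gamma)-\cost(y)$.
\end{definition}

The result is an ultrametric. Its tree is obtained by hanging the tree of $g$ at the node $Z$ and deleting the old leaves of $C$. It does not depend on which $a\in Z$ is used, so we also speak of a graft \emph{at} $Z$.

Fix $y$, $a$ and $h$. Let $F_u$ be the change in cost caused by grafting the single point $u$. For a pair $\{u,v\}$ and a level $t$, define
\[
F_{uv}(t)=w(u,v)\Big(\ind{t\ne x(u,v)}-\ind{\rho(u)\ne x(u,v)}-\ind{\rho(v)\ne x(u,v)}+\ind{y(u,v)\ne x(u,v)}\Big).
\]
Comparing both sides pair by pair gives
\begin{equation}
\label{eq:quadratic}
\Delta(a,h,C,g)=\sum_{u\in C}F_u+\sum_{\{u,v\}\subseteq C}F_{uv}\big(g(u,v)\big),\qquad |F_{uv}(t)|\le2w(u,v).
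\end{equation}
Call a pair \emph{attractive} if $\min\{x(u,v),y(u,v)\}<h$. Let $w_h^+$ equal $w$ on attractive pairs and $0$ elsewhere.

We optimize expressions like~\eqref{eq:quadratic} with the following standard tool. We prove it in Appendix~\ref{app:dense}.

\begin{lemma}
\label{lem:dense}
Let $\pi$ be a positive probability vector on a set $Y$, and let each $u\in Y$ have at most $q$ possible labels. Let $f(\sigma)=\sum_uf_u(\sigma_u)+\sum_{\{u,v\}}f_{uv}(\sigma_u,\sigma_v)$, where the $f_u$ are arbitrary. For every $\zeta\in(0,1)$, a deterministic algorithm finds, with $(|Y|+1)^{\mathrm{poly}(q/\zeta)}$ arithmetic operations, a labeling $\sigma$ such that
\[
f(\sigma)\le\min f+\zeta H
\]
for every $H\ge 0$ satisfying $|f_{uv}|\le H\pi(u)\pi(v)$ on all pairs.
\end{lemma}

The algorithm has one accuracy parameter $\gamma\in(0,\frac12)$. It determines the constants
\[
R=2K^2,\qquad r=\Big\lceil\frac{24K}{\gamma}\Big\rceil,\qquad\tau=\frac{\gamma}{48R^2},\qquad M=R+\frac{3r}{\tau\gamma},\qquad\xi=\frac{\gamma}{8K}.
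\]
For the current ultrametric $y$ we build a list $\cL(y)$ of grafts. It contains all grafts of a single point. It also contains one graft for each way of making the following four guesses.
\begin{description}
\item[Position.] Guess $a\in V$ and $h\in[L]$.
\item[Masses.] Guess $b,b'$ with $w(b,b')>0$, and powers of two $\lambda,\lambda'\in[1/\wtot,1]$ and $\widetilde W\in[1,2\wtot]$. For $v\in V$ put
\[
\nu(v)=\kappa\cdot\frac{\lambda'\,w(v,b)+\lambda\,w(v,b')}{w(b,b')}.
\]
\item[Candidates.] Write $u\sim s$ if $w_h^+(u,s)>\tau\widetilde W\nu(u)\nu(s)$. Guess a set $S$ of at most $r$ points, and let $Y=\{u: u\sim s\text{ for some }s\in S\}$. Discard the guess if $Y=\emptyset$ or $\nu(Y)>M$. By~\eqref{eq:ptolemy}, a point with $\nu(u)=0$ has weight $0$ to all points, so $\nu$ is positive on $Y$.
\item[Landmarks.] Guess an ultrametric $G$, with values at most $h$, on a set of at most $1/\xi$ abstract landmarks.
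\end{description}
Call a level $t$ \emph{popular} for $u\in Y$ if $\nu(\{v\in Y\setminus\{u\}:x(u,v)=t\})>\xi$. Each point has at most $M/\xi$ popular levels. A label for $u\in Y$ is either \emph{stay} or a tuple $(s_u,t_u)$, where $s_u$ is a landmark and $t_u\le h$ is either $1$ or popular for $u$. A labeling defines a graft. Its set consists of the points that do not stay, and its ultrametric is
\begin{equation}
\label{eq:labels}
(u,v)\mapsto\max\{t_u,\ t_v,\ G(s_u,s_v)\}\qquad(u\ne v).
\end{equation}
By~\eqref{eq:quadratic}, the change in cost is a function of the labeling of the form in Lemma~\ref{lem:dense}. We apply that lemma with $\pi=\nu/\nu(Y)$ and $\zeta=\gamma/(8KM^2)$, and add the resulting graft to $\cL(y)$.

\begin{algorithm2e}[t]
\caption{$\textsc{Graft-Search}(x,w,\gamma)$}
\label{alg:graft}
\DontPrintSemicolon
$y\gets$ any ultrametric\;
\While{some $\Gamma\in\cL(y)$ has $\Delta(\Gamma)<-\gamma\,\cost(y)/n$}{
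$y\gets y^\Gamma$\;
}
\Return{$y$}
\end{algorithm2e}

\begin{lemma}
\label{lem:time}
On an input of bit length $N$, Algorithm~\ref{alg:graft} returns an ultrametric in time $N^{\mathrm{poly}(\kappa/\gamma)}$.
\end{lemma}
\begin{proof}
There are $N^{\mathrm{poly}(\kappa/\gamma)}$ guesses, and each point has $\mathrm{poly}(\kappa/\gamma)$ labels. The cost is an integer at most $\wtot$, and each iteration multiplies it by less than $1-\gamma/n$. So there are $O(\gamma^{-1}n\log(2+\wtot))$ iterations.
\end{proof}

\section{Analytical Framework}
\label{sec:framework}

From now on $y$ is the output of Algorithm~\ref{alg:graft} and $\delta=\gamma\,\cost(y)/n$. Every graft in $\cL(y)$ has $\Delta\ge-\delta$. In particular, $F_u\ge-\delta$ for all $a$, $h$ and $u$.

\subsection{From the List to All Grafts}

We first show that, within the host, only attractive pairs can gain from being grafted together.

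\begin{lemma}
\label{lem:sign}
If a pair $\{u,v\}$ is not attractive and $v$ lies in the host $Z$, then $F_{uv}(t)\ge0$ for all $t\le h$.
\end{lemma}
\begin{proof}
We have $\rho(v)=h$ and $y(u,v)\ge h$. If $u\in Z$, then $y(u,v)=h=\rho(u)$. If $u\notin Z$, then $y(u,v)=y(u,a)=\rho(u)$. In both cases
\[
F_{uv}(t)=w(u,v)\big(\ind{t\ne x(u,v)}-\ind{h\ne x(u,v)}\big).
\]
This is $0$ for $t=h$. For $t<h$ it is nonnegative, because $x(u,v)\ge h>t$.
\end{proof}

\begin{lemma}
\label{lem:all-grafts}
Every graft $\Gamma=(a,h,C,g)$ on $y$, with host $Z$, satisfies
\[
\Delta(\Gamma)\ge-(|C|+1)\,\delta-\gamma\,w(C,C)-\gamma\,w_h^+(C,V\setminus C)-w(C\setminus Z,C\setminus Z).
\]
\end{lemma}
\begin{proof}
Let $W=w(C,C)$ and $B=w_h^+(C,V\setminus C)$. By~\eqref{eq:quadratic}, $\Delta(\Gamma)\ge-|C|\delta-W$. This proves the lemma if $W\le\gamma B$, so assume $W>\gamma B$. For $v\in V$ let $\mu(v)=w(v,C)/W$. Then $\mu(C)=1$, and Lemma~\ref{lem:density} gives
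\begin{equation}
\label{eq:product}
w(u,v)\le KW\mu(u)\mu(v)\qquad\text{for all }u,v\in V.
\end{equation}
We exhibit guesses, with position $(a,h)$, whose graft is almost as good as $\Gamma$.

\paragraph{Masses.}
Both $w(b,b')$ and $W\mu(b)\mu(b')$ sum to $W$ over $b,b'\in C$. Hence some $b,b'\in C$ have $w(b,b')>0$ and $w(b,b')\ge W\mu(b)\mu(b')$. Let $\lambda$, $\lambda'$ and $\widetilde W$ be $\mu(b)$, $\mu(b')$ and $W$ rounded up to powers of two. Applying~\eqref{eq:ptolemy} to $v,u,b,b'$ and summing over $u\in C$ gives
\[
\mu(v)\,w(b,b')\le\kappa\big(\mu(b')\,w(v,b)+\mu(b)\,w(v,b')\big).
\]
By~\eqref{eq:product}, the right side is at most $K^2W\mu(v)\mu(b)\mu(b')\le K^2\mu(v)\,w(b,b')$. Rounding loses at most a factor $2$, so
\[
\mu(v)\le\nu(v)\le R\,\mu(v)\qquad\text{for all }v\in V.
\]

\paragraph{Candidates.}
Let $S$ consist of $r$ independent samples from the distribution $\mu$ on $C$. Put $p(u)=\mu(\{s\in C:u\sim s\})$, so that $\Pr[u\notin Y]=(1-p(u))^r$.

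Let $u\in C$. Bounding the pairs with $u\sim s$ by~\eqref{eq:product}, and the others by the definition of $\sim$, we get
\[
w_h^+(u,C)\le W\mu(u)\big(Kp(u)+2\tau R^2\big).
\]
Since $p(1-p)^r\le1/r$, it follows that $\expect[w_h^+(C\setminus Y,C)]\le W(K/r+2\tau R^2)\le\gamma W/12$.

Let $u\notin C$. The definition of $\sim$ gives $\nu(u)p(u)\le w_h^+(u,C)/(\tau W)$, and $\Pr[u\in Y]\le rp(u)$. Hence $\expect[\nu(Y\setminus C)]\le rB/(\tau W)\le r/(\tau\gamma)$.

By Markov's inequality, for some $S$ both quantities are at most three times these bounds. Since $\nu(C)\le R$, this $S$ satisfies
\[
w_h^+(C\setminus Y,C)\le\gamma W/4\qquad\text{and}\qquad\nu(Y)\le M.
\]
Let $C'=C\cap Y$, and let $\Gamma'$ be the restriction of $\Gamma$ to $C'$. In~\eqref{eq:quadratic}, the difference $\Delta(\Gamma)-\Delta(\Gamma')$ consists of the terms that involve $C\setminus Y$. By Lemma~\ref{lem:sign}, such a pair term is negative only if the pair is attractive or lies inside $C\setminus Z$. Therefore
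\begin{equation}
\label{eq:restrict}
\Delta(\Gamma)\ge\Delta(\Gamma')-|C|\delta-\gamma W/2-w(C\setminus Z,C\setminus Z).
\end{equation}
If $C'=\emptyset$ we are done. Otherwise it remains to prove that $\Delta(\Gamma')\ge-\delta-\gamma W/2$.

\paragraph{Landmarks.}
Consider the clusters of $g$ on $C'$ that have $\mu$-mass greater than $\xi$. The inclusion-minimal sets among them are disjoint, so there are at most $1/\xi$. Choose one point of each as a landmark, or any one point of $C'$ if there is none. Let $G$ be the restriction of $g$ to the landmarks. For $u\in C'$, let $s_u$ be a landmark nearest to $u$ under $g$, and let $t_u=\max\{1,g(u,s_u)\}$. Let $g'$ be the ultrametric~\eqref{eq:labels} defined by these values.

The ultrametric inequality along $u,s_u,s_v,v$ gives $g\le g'$. If the lowest cluster containing $u$ and $v$ contains a landmark, then it contains $s_u$ and $s_v$, and so $g'(u,v)=g(u,v)$. Thus $g'(u,v)\ne g(u,v)$ only if $v$ lies in the largest landmark-free cluster containing $u$. That cluster has mass at most $\xi$. By~\eqref{eq:product}, these pairs weigh at most $KW\xi$ in total.

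Next, lower $t_u$ to $1$ whenever it is not popular for $u$. Suppose that a pair agreed with $x$ under $g'$ and no longer does. Then $x(u,v)$ equals the old value $t_u$ of an endpoint $u$ that was lowered. By~\eqref{eq:product} and $\mu\le\nu$, these pairs also weigh at most $KW\xi$.

Let the points of $Y\setminus C'$ stay. We now have a valid labeling whose graft changes the cost by at most $\Delta(\Gamma')+2KW\xi=\Delta(\Gamma')+\gamma W/4$. By~\eqref{eq:quadratic} and~\eqref{eq:product}, Lemma~\ref{lem:dense} applies with $H=2KWM^2$, so it loses at most $\zeta H=\gamma W/4$. The graft added to $\cL(y)$ therefore has $\Delta\le\Delta(\Gamma')+\gamma W/2$. It also has $\Delta\ge-\delta$, which completes the proof.
\end{proof}

\subsection{Towards the Approximation Ratios: Families of Grafts}

Fix any ultrametric $z$. Let $D$ be the set of pairs on which $y$ and $z$ differ, and let $\Phi=\cost(y)+\cost(z)$. On each pair of $D$ at least one of $y,z$ differs from $x$, so
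\[
w(D)\le\Phi.
\]

A \emph{family} is a collection of grafts on $y$ with disjoint nonempty sets, in which every graft $(a,h,C,g)$ with $|C|\ge2$ satisfies
\[
g=z|_C\qquad\text{and}\qquad z(u,v)\ge h\ \text{ for all }u\in C,\ v\notin C.
\]
Each graft of a family is applied to $y$ separately. Consider a pair $\{u,v\}$ that is not contained in one set of the family. Let $p_u$ be its distance after the graft whose set contains $u$, with $p_u=y(u,v)$ if there is no such graft. Define $p_v$ in the same way. We use two terms.
\begin{itemize}
\item A pair is \emph{exact} if it lies inside one set, or if one of $p_u,p_v$ equals $z(u,v)$ and the other equals $y(u,v)$.
\item A pair that is not exact is \emph{doubled} if one of $p_u,p_v$ equals $z(u,v)$, and $y(u,v)<z(u,v)$.
\end{itemize}

\begin{lemma}
\label{lem:family}
Consider a family of grafts and two sets of pairs $\cB$ and $\cT$ such that
\begin{enumerate}
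\item every pair outside $\cB$ is exact, or is doubled and belongs to $\cT$;
\item for every graft of the family, with set $C$ and host $Z$, all pairs inside $C\setminus Z$ belong to $\cB$.
\end{enumerate}
Then, with the sum taken over the sets of the family,
\[
\cost(y)\le\cost(z)+w\big(\{\{u,v\}\in\cT:x(u,v)<z(u,v)\}\big)+4w(\cB)+\gamma\sum_Cw(C,C)+4\gamma\Phi.
\]
\end{lemma}
\begin{proof}
We bound $\sum_\Gamma\Delta(\Gamma)$ from both sides.

For the upper bound, fix a pair and let $c_y,c_z\in\{0,1\}$ indicate whether $y$ and $z$ differ from $x$ on it. We measure its contribution in units of its weight. An exact pair contributes $c_z-c_y$. A doubled pair contributes $c_z-c_y$ through one graft and at most $1-c_y$ through the other. The latter is nonzero only if $x(u,v)=y(u,v)<z(u,v)$. Any pair contributes at most $2(1-c_y)\le c_z-c_y+2$. Hence
\[
\sum_\Gamma\Delta(\Gamma)\le\cost(z)-\cost(y)+w\big(\{\{u,v\}\in\cT:x(u,v)<z(u,v)\}\big)+2w(\cB).
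\]

For the lower bound, use $\Delta(\Gamma)\ge-\delta$ when $|C|=1$, and Lemma~\ref{lem:all-grafts} otherwise. The $\delta$ terms total at most $2n\delta\le2\gamma\Phi$. An attractive pair leaving a set with $|C|\ge2$ has $\min\{x(u,v),y(u,v)\}<h\le z(u,v)$, so $y$ or $z$ differs from $x$ on it. Each pair leaves at most two sets, so the $w_h^+$ terms total at most $2\gamma\Phi$. By the second condition, the last terms total at most $2w(\cB)$. Hence
\[
\sum_\Gamma\Delta(\Gamma)\ge-4\gamma\Phi-\gamma\sum_Cw(C,C)-2w(\cB).\qedhere
\]
\end{proof}

Both applications end with the same calculation. If $0<\eps\le1$ and $U\le\cost(z)$, then
\begin{equation}
\label{eq:finish}
\cost(y)\le\cost(z)+U+\tfrac{\eps}{4}\Phi\quad\Longrightarrow\quad\cost(y)\le(1+\eps)\,\cost(z)+U.
\end{equation}
Indeed, the hypothesis gives $\frac34\cost(y)\le\frac94\cost(z)$, and so $\Phi\le4\,\cost(z)$.

\section{$(2+\eps)$-Approximation Analysis for Weighted Instances}
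\label{sec:weighted}

Let $\up(z)\le\cost(z)$ be the weight of the pairs with $z(u,v)>x(u,v)$.

\begin{theorem}
\label{thm:weighted}
Let $0<\eps\le1$, $\beta=\eps/(64K)$ and $\gamma=\beta\eps/64$. For $\kappa$-Ptolemaic weights, Algorithm~\ref{alg:graft} runs in time $N^{\mathrm{poly}(\kappa/\eps)}$, and its output satisfies
\[
\cost(y)\le(1+\eps)\,\cost(z)+\up(z)\le(2+\eps)\,\cost(z)
\]
for every ultrametric $z$.
\end{theorem}

The theorem follows from the next lemma.

\begin{lemma}
\label{lem:weighted-family}
There are a family of grafts and a set $\cB$ that satisfy the conditions of Lemma~\ref{lem:family}, with $\cT$ the set of all pairs, such that
\[
w(\cB)\le2K\beta\,w(D)\qquad\text{and}\qquad\sum_Cw(C,C)\le\frac4\beta\,w(D).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Lemma~\ref{lem:time} gives the running time. By Lemmas~\ref{lem:family} and~\ref{lem:weighted-family},
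\[
\cost(y)\le\cost(z)+\up(z)+\big(8K\beta+4\gamma/\beta+4\gamma\big)\Phi\le\cost(z)+\up(z)+\tfrac\eps4\Phi.
\]
Now apply~\eqref{eq:finish}.
\end{proof}

The rest of this section proves Lemma~\ref{lem:weighted-family}.

\paragraph{Matching the clusters.}
We match clusters of $y$ with clusters of $z$ from the top down. The two roots are matched. Suppose that two clusters are matched, and let $A$ and $Q$ be children of the $y$-cluster and of the $z$-cluster, respectively. Put $I=A\cap Q$. We match $A$ with $Q$ if
\begin{equation}
\label{eq:match}
w(I,I)>0\qquad\text{and}\qquad w(I,A\triangle Q)\le\beta\,w(I,I).
\end{equation}
No other clusters are matched. In particular, no cluster at level $0$ is matched.

No cluster receives two partners. Otherwise, take such a cluster of highest level. The two intersections $I$ and $I'$ would each lie in the symmetric difference belonging to the other. Lemma~\ref{lem:density} and~\eqref{eq:match} would then give
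\[
w(I,I)\,w(I',I')\le K\,w(I,I')^2\le K\beta^2\,w(I,I)\,w(I',I'),
\]
which is impossible because $K\beta^2<1$.

For a matched $z$-cluster $Q$, let $\varphi(Q)$ be its partner. Its \emph{core} is $I(Q)=Q\cap\varphi(Q)$, and its \emph{fringe} is $X(Q)=Q\triangle\varphi(Q)$. Every pair between the core and the fringe is in $D$. The root has an empty fringe. For any other matched $Q$ and any $E\subseteq X(Q)$, Lemma~\ref{lem:density} and~\eqref{eq:match} give
\begin{equation}
\label{eq:fringe}
w(E,X(Q))\le K\,\frac{w(E,I(Q))\,w(X(Q),I(Q))}{w(I(Q),I(Q))}\le K\beta\,w(E,I(Q)).
\end{equation}

\paragraph{The family.}
A \emph{part} is an unmatched $z$-cluster whose parent is matched. The parts partition $V$. For each part $C$, with parent $P$, we graft $C$ with the ultrametric $z|_C$ at the host $\varphi(P)$. These grafts form a family.

Let $\cB$ be the set of pairs that lie inside the fringe of some matched cluster. The second condition of Lemma~\ref{lem:family} holds because $C\setminus\varphi(P)\subseteq X(P)$.

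\paragraph{Pairs outside $\cB$ are exact or doubled.}
Let $\{u,v\}\notin\cB$ have its endpoints in different parts, and let $t=z(u,v)$. The $z$-cluster $Q$ at level $t$ containing $u$ and $v$ is a proper ancestor of both parts, so it is matched. Let $Q_u$ and $Q_v$ be its children containing $u$ and $v$. For an unmatched child we read $\varphi$ as the empty set.

The host of the graft of $u$ is $\varphi(Q)$ if $Q_u$ is unmatched, and is $\varphi(Q_u)$ or a descendant of it otherwise. Therefore
\[
p_u=t\iff v\in\varphi(Q)\setminus\varphi(Q_u),
\qquad\qquad
p_v=t\iff u\in\varphi(Q)\setminus\varphi(Q_v).
\]
If both conditions hold, then $y(u,v)\le t$, and the pair is exact or doubled. Otherwise, by symmetry, assume $p_u\ne t$. There are two cases.
\begin{itemize}
\item Suppose $v\notin\varphi(Q)$. Then $v\in X(Q)$, so $u\notin X(Q)$, which means $u\in\varphi(Q)$. The graft of $u$ keeps it within $\varphi(Q)$, so $p_u=y(u,v)$. If $u$ were in $\varphi(Q_v)$, then both $u$ and $v$ would be in $X(Q_v)$. Hence $u\notin\varphi(Q_v)$ and $p_v=t$. The pair is exact.
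\item Suppose $v\in\varphi(Q_u)$. Then $v\in X(Q_u)$, so $u\notin X(Q_u)$, which means $u\in\varphi(Q_u)$. Hence $y(u,v)<t$. Also $u\in\varphi(Q)\setminus\varphi(Q_v)$, because distinct clusters have distinct partners. So $p_v=t$, and the pair is exact or doubled.
\end{itemize}

\paragraph{The weight of $\cB$.}
For a matched $Q$ with parent $P$, let $E(Q)=X(Q)\cap I(P)$. Given a pair in $\cB$, choose $Q$ of highest level whose fringe contains it. One endpoint is not in $X(P)$. That endpoint lies in $P\cup\varphi(P)$, so it is in $I(P)$ and hence in $E(Q)$. By~\eqref{eq:fringe},
\[
w(\cB)\le\sum_Qw(E(Q),X(Q))\le K\beta\sum_Qw(E(Q),I(Q)).
\]
Let $e\in E(Q)$ and $i\in I(Q)$. Both $y$ and $z$ join $e$ and $i$ at the level of $P$, and exactly one of them does so at the level of $Q$. Thus $\{e,i\}\in D$, and $\max\{y(e,i),z(e,i)\}$ is the level of $P$. The ordered pair $(e,i)$ therefore determines the level of $Q$, and then $i$ determines $Q$. The last sum is at most $2w(D)$, as required.

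\paragraph{The weight inside the parts.}
Let $w_D$ equal $w$ on $D$ and $0$ elsewhere. Fix a part $C$ with parent $P$. Split $C$ into its nonempty intersections $I=A\cap C$ with the $y$-clusters $A$ at the level of $C$. We claim that each of them satisfies $w(I,I)\le w_D(I,V)/\beta$.
\begin{itemize}
\item If $A$ is a child of $\varphi(P)$, then~\eqref{eq:match} fails for $A$ and $C$. The claim follows because all pairs between $I$ and $A\triangle C$ are in $D$.
\item Otherwise $I\subseteq X(P)$. Then~\eqref{eq:fringe} gives $w(I,I)\le K\beta\,w(I,I(P))\le w_D(I,V)$.
\end{itemize}
Pairs between different intersections are in $D$. Hence $w(C,C)\le(1+1/\beta)\,w_D(C,V)$. The parts are disjoint and $w_D(V,V)=2w(D)$, so $\sum_Cw(C,C)\le4w(D)/\beta$. This proves Lemma~\ref{lem:weighted-family}.\qed

\section{Approximation Scheme Analysis for Trees of Bounded Degree}
\label{sec:scheme}

In this section all weights are $1$, so we may take $\kappa=4$, and $w(D)=|D|$. Call a $z$-cluster \emph{wide} if it has more than $k$ children.

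\begin{theorem}
\label{thm:scheme}
Let $0<\eps\le1$, $k\ge2$, $\Lambda=e^{2304k/\eps}$ and $\gamma=1/\lceil224k^2\Lambda^2/\eps\rceil$. For unit weights, Algorithm~\ref{alg:graft} runs in time $N^{2^{O(k/\eps)}}$, and its output satisfies
\[
\cost(y)\le(1+\eps)\,\cost(z)+\up_k(z)
\]
for every ultrametric $z$.
\end{theorem}

\begin{lemma}
\label{lem:scheme-family}
Let $\cT$ be the set of pairs whose lowest common ancestor in $z$ is wide. There are a family of grafts and a set $\cB$ that satisfy the conditions of Lemma~\ref{lem:family} with this $\cT$, such that
\[
|\cB|\le\frac{72k}{\ln\Lambda}\,|D|\qquad\text{and}\qquad\sum_Cw(C,C)\le24k^2\Lambda^2|D|.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Lemma~\ref{lem:time} gives the running time. By Lemmas~\ref{lem:family} and~\ref{lem:scheme-family},
\[
\cost(y)\le\cost(z)+\up_k(z)+\Big(\frac{288k}{\ln\Lambda}+28\gamma k^2\Lambda^2\Big)\Phi\le\cost(z)+\up_k(z)+\tfrac\eps4\Phi.
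\]
Now apply~\eqref{eq:finish}.
\end{proof}

The rest of this section proves Lemma~\ref{lem:scheme-family}.

\paragraph{The joint tree.}
Match clusters from the top down as in Section~\ref{sec:weighted}, but replace~\eqref{eq:match} by the condition $|A\triangle Q|<|A\cap Q|$. A cluster with two partners would give $|I|<|I'|<|I|$ for the two intersections, so partners are again unique. Matched clusters differ in size by at most a factor $2$.

Identifying each matched cluster with its partner glues the trees of $y$ and $z$ into one \emph{joint tree}. Call the identified nodes \emph{shared}. All ancestors of a shared node are shared. A node of the joint tree is wide if it is a wide $z$-cluster.

Each point $u$ has an \emph{old copy} $u^0$, placed at its leaf in $y$, and a \emph{new copy} $u^1$, placed at its leaf in $z$. The \emph{size} of a node is the number of copies below it. Only a shared node can have both old and new copies below it. Let $J(\cdot,\cdot)$ be the level of the lowest common ancestor of two copies. Then
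\[
J(u^0,v^0)=y(u,v)\qquad\text{and}\qquad J(u^1,v^1)=z(u,v).
\]
Suppose that a graft has its host at a shared node of level $t$ above $u^1$, and that its set contains $u$ but not $v$. Then
\begin{equation}
\label{eq:joint-graft}
p_u=\max\{t,\ J(u^1,v^0)\}.
\end{equation}

A point $u$ is \emph{moved} if its two copies are at different leaves. In that case $\tp(u)$ denotes their lowest common ancestor, which is shared. The two children of $\tp(u)$ that contain $u^0$ and $u^1$ are the \emph{branches} of $u$. Let $m(u)$ be the larger of their sizes.

\begin{lemma}
\label{lem:displacement}
The sum of $m(u)$ over all moved points is at most $12|D|$.
\end{lemma}
\begin{proof}
Let $A$ and $Q$ be the clusters of $u$ in $y$ and $z$ at the level of its branches. Their parents are matched to each other, but they are not. So $|A\triangle Q|\ge|A\cap Q|$, and thus $|A\cup Q|\le2|A\triangle Q|$. Allowing for partners, the branches have sizes at most $3|A|$ and $3|Q|$. Hence $m(u)\le6|A\triangle Q|$. Every $v\in A\triangle Q$ forms a pair of $D$ with $u$. Now sum over $u$.
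\end{proof}

\paragraph{Bands and windows.}
Let $\theta_j=\Lambda^{j+\omega}$ for $j\in\mathbb Z$, where $\omega\in[0,1)$. A moved point $u$ has \emph{band} $j$ if $\theta_{j-1}<m(u)\le\theta_j$. We then write $\theta(u)=\theta_{j-1}$. For uniformly random $\omega$,
\[
\expect[\theta(u)]=m(u)\int_0^1\Lambda^{-s}\,ds\le\frac{m(u)}{\ln\Lambda}.
\]
So we can fix $\omega$ with
\begin{equation}
\label{eq:shift}
\sum_u\theta(u)\le\frac{12|D|}{\ln\Lambda}.
\end{equation}

A node is \emph{$j$-small} if it is not the root and has size at most $\theta_j$. Let $P$ be a node that is not $j$-small but has $j$-small children. We define the \emph{$j$-windows at $P$}, which are sets of copies.
\begin{itemize}
\item If $P$ is not wide, the copies below all its $j$-small children together form one $j$-window.
\item If $P$ is wide, the copies below each $j$-small child form a separate $j$-window.
\end{itemize}
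The $j$-windows are disjoint, and each contains at most $k\theta_j$ new copies. Every $j$-small node lies in a $j$-window. For $j'>j$, every $j$-window lies in a $j'$-window.

\begin{lemma}
\label{lem:straddle}
Let $\Omega$ be a $j$-window at $P$, and let $v$ be a point of band at most $j$ with exactly one copy in $\Omega$. Then $P=\tp(v)$, the node $P$ is wide, and both branches of $v$ are $j$-windows, one of them being $\Omega$.
\end{lemma}
\begin{proof}
If $\tp(v)$ were $j$-small, both copies of $v$ would lie in the same $j$-window. So it is not $j$-small, while both branches are. Hence each branch lies in a $j$-window at $\tp(v)$, and $P=\tp(v)$. These two windows differ, so $P$ is wide.
\end{proof}

A $j$-window is \emph{dense} if at least $\theta_{j-1}$ points of band $j$ have a copy in it. It is \emph{chosen} if it is dense and is not contained in a dense window of larger index. The chosen windows are disjoint, and every dense window lies in a chosen one.

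If a dense $j$-window is at $P$, then $P$ is shared. Indeed, take a point $v$ of band $j$ with a copy in the window. By Lemma~\ref{lem:straddle}, or directly if both copies are in the window, the shared node $\tp(v)$ is $P$ or a descendant of $P$.

\paragraph{The family.}
For a chosen window $\Omega$ at $P$, let $C(\Omega)=\{u:u^1\in\Omega\}$. This is a union of children of the $z$-cluster $P$. If it is nonempty, graft it at $P$ with the ultrametric $z|_{C(\Omega)}$. Graft each remaining moved point $u$ alone, at the lowest shared ancestor of $u^1$. These grafts form a family.

Consider a pair that is not inside one set of the family. By~\eqref{eq:joint-graft},
\begin{equation}
\label{eq:values}
p_u=\begin{cases}
\text{the level of }P&\text{if $u^1$ and $v^0$ lie in a common chosen window, at }P,\\
J(u^1,v^0)&\text{otherwise.}
\end{cases}
\end{equation}
This also holds when $u$ has no graft, since its two copies are then at the same leaf.

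A chosen $j$-window $\Omega$ has $|C(\Omega)|\le k\Lambda\theta_{j-1}$. The values $m(u)$ of the points of band $j$ with a copy in it sum to at least $\theta_{j-1}^2$. Each point has a copy in at most two chosen windows. Lemma~\ref{lem:displacement} therefore gives
\[
\sum_Cw(C,C)\le\sum_\Omega|C(\Omega)|^2\le2k^2\Lambda^2\sum_um(u)\le24k^2\Lambda^2|D|.
\]

\paragraph{The set $\cB$.}
Put a pair in $\cB$ if its endpoints can be named $u$ and $v$ so that one of the following holds.
\begin{enumerate}
\item[(B1)] Both points are moved, $u$ has a smaller band than $v$, and a copy of $v$ lies in a branch of $u$.
\item[(B2)] Both points have band $j$, and both have a copy in a common $j$-window that is not dense.
\item[(B3)] For some chosen $j$-window $\Omega$, we have $u\in C(\Omega)$, and $v$ has band greater than $j$ and a copy in $\Omega$.
\end{enumerate}
Fix $v$, of band $i$, and one of its two copies. We count the points $u$ for which this copy is the witness. In (B1), a copy of $u$ lies below the highest $(i-1)$-small ancestor of this copy, which gives at most $\theta(v)$ choices. In (B2), there are fewer than $\theta(v)$ choices by the definition of dense. In (B3), there are at most $k\theta_j\le k\theta(v)$ choices. With~\eqref{eq:shift},
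\[
|\cB|\le2(k+2)\sum_v\theta(v)\le\frac{72k}{\ln\Lambda}\,|D|.
\]

Let $\Omega$ be a chosen $j$-window at $P$, and let $v\in C(\Omega)$ lie outside the host. Then $v^0$ is not below $P$, so $v$ has band greater than $j$ by Lemma~\ref{lem:straddle}. By (B3), the second condition of Lemma~\ref{lem:family} holds.

It remains to check the first condition. Fix a pair $\{u,v\}\notin\cB$ that is not inside one set of the family. In particular, no chosen window contains both $u^1$ and $v^1$.

\paragraph{Case 1: no chosen window contains the new copy of one point and a copy of the other.}
By~\eqref{eq:values}, $p_u=J(u^1,v^0)$ and $p_v=J(u^0,v^1)$.

Suppose that $v$ is not moved, or that no copy of $u$ lies in a branch of $v$. Then $J(u^i,v^0)=J(u^i,v^1)$ for $i=0,1$. So $p_u=z(u,v)$ and $p_v=y(u,v)$, and the pair is exact. The same holds with the roles of $u$ and $v$ exchanged.

Otherwise both points are moved, and each has a copy in a branch of the other. As (B1) fails, they have the same band $j$. As (B2) fails, any $j$-window containing a copy of each is dense, and so lies in a chosen window. By the assumption of this case,
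\begin{equation}
\label{eq:apart}
\text{no $j$-window contains the new copy of one point and a copy of the other.}
\end{equation}
A branch of $u$ is $j$-small, so some $j$-window $\Omega$, at a node $P$, contains a copy of each point. By~\eqref{eq:apart}, it contains $u^0$ and $v^0$ but neither $u^1$ nor $v^1$.

By Lemma~\ref{lem:straddle}, $P=\tp(u)=\tp(v)$ is wide and $\Omega$ is one of its children. Moreover, $u^1$ and $v^1$ lie in other children of $P$ that are $j$-windows. These two children are distinct by~\eqref{eq:apart}. Hence $p_u$, $p_v$ and $z(u,v)$ all equal the level of $P$, while $y(u,v)$ is smaller. The pair is doubled and belongs to $\cT$.

\paragraph{Case 2: a chosen $j$-window $\Omega$ at $P$ contains, say, $u^1$ and $v^0$.}
Then $v^1\notin\Omega$. As (B3) fails, $v$ has band at most $j$. By Lemma~\ref{lem:straddle}, $P=\tp(v)$ is wide and $\Omega$ is a branch of $v$. So $P$ is the lowest common ancestor of $u^1$ and $v^1$, and the pair belongs to $\cT$. Let $t$ be the level of $P$. By~\eqref{eq:values},
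\[
p_u=t=z(u,v).
\]
If $y(u,v)<t$, the pair is exact or doubled. So assume $y(u,v)\ge t$, which means $u^0\notin\Omega$. We show that $p_v=y(u,v)$, so that the pair is exact.

Suppose first that $v^1$ and $u^0$ lie in a common chosen window. The argument above, with the roles exchanged, shows that $p_v=t$ and $\tp(u)=P$. Then $u^0$ and $v^0$ are both below $P$, and so $y(u,v)=t=p_v$.

Otherwise $p_v=J(u^0,v^1)$. This equals $J(u^0,v^0)=y(u,v)$ unless $u^0$ lies in a branch of $v$. That branch would have to be the one containing $v^1$. Then $u$ and $v$ would have the same two branches, and hence the same band $j'\le j$. The node $P$ is wide and not $j'$-small, so the branch containing $u^0$ and $v^1$ would be a $j'$-window. As (B2) fails, this window would be dense, and so it would lie in a chosen window. This contradicts the assumption of this paragraph.

Both conditions of Lemma~\ref{lem:family} hold, and Lemma~\ref{lem:scheme-family} is proved.\qed

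\appendix

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:dense}}
\label{app:dense}

Let $\alpha=\zeta/4$ and $\ell=\lceil q^2/\alpha^2\rceil$. Make each point with $\pi(u)>\alpha$ a block of its own. Pack the other points greedily into blocks of mass at most $2\alpha$, so that all but one of these blocks have mass at least $\alpha$. There are at most $1/\alpha+1$ blocks.

Start from an optimal labeling and relabel one block at a time. Let $\sigma$ be the current labeling and $B$ the next block. For $u\in B$ and a label $i$ of $u$, put
\[
e(u,i)=\sum_{v\notin B}f_{uv}(i,\sigma_v).
\]
Draw $s_1,\dots,s_\ell$ independently from $\pi$, and put
\[
\hat e(u,i)=\frac1\ell\sum_{j:\,s_j\notin B}\frac{f_{us_j}(i,\sigma_{s_j})}{\pi(s_j)}.
\]
This is an average of $\ell$ independent terms, each with mean $e(u,i)$ and absolute value at most $H\pi(u)$. Hence $\expect|\hat e(u,i)-e(u,i)|\le H\pi(u)/\sqrt\ell$. Summing over points and labels, some sample satisfies
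\[
\sum_{u\in B}\max_i|\hat e(u,i)-e(u,i)|\le\frac{qH\pi(B)}{\sqrt\ell}\le\alpha H\pi(B).
\]
Using this sample, give each $u\in B$ a label that minimizes $f_u(i)+\hat e(u,i)$.

The terms $f_u$ and the pair terms leaving $B$ together increase by at most $2\alpha H\pi(B)$. If $B$ is a single point, it contains no pairs. Otherwise the pair terms inside $B$ increase by at most $H\pi(B)^2\le2\alpha H\pi(B)$. Summing over the blocks, the final labeling has value at most $\min f+4\alpha H=\min f+\zeta H$.

The new labels of a block depend only on its $\ell$ sample points and on their labels at that step. The algorithm tries all choices of these data for all blocks, and keeps the best resulting labeling. There are at most $(q|Y|)^{\ell(1/\alpha+1)}$ choices, and the value of $H$ is never used.\qed

\end{document}
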